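\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newcommand{\half}{\tfrac12}
\title{The three-colour Ramsey number of cycles\\ when at least two lengths are even}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine $R(C_n,C_m,C_\ell)$ for all but finitely many triples in which at least two lengths are even. Let $n\ge m\ge4$ be even. For odd $\ell\ge 3$, we prove that
\[R(C_n,C_m,C_\ell)=\max\{2n+m-3,\ \half n+\half m+\ell-2\}\]
as soon as one of the lengths exceeds an absolute constant. Ferguson proved this for lengths tending to infinity in fixed proportions. For large even $\ell\ge n$, the value is $\half n+\half m+\ell-2$, except in five families close to the diagonal, where it is larger by one or two.
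\end{abstract}

Write $R(G_1,G_2,G_3)$ for the least $N$ such that, however the edges of $K_N$ are coloured red, blue and green, there is a red $G_1$, a blue $G_2$ or a green $G_3$. This paper concerns cycles.

Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS} studied one long cycle against two fixed ones. For three long odd cycles, \L uczak~\cite{Lu} proved an asymptotic form of the Bondy--Erd\H os conjecture $R(C_n,C_n,C_n)=4n-3$. Kohayakawa, Simonovits and Skokan~\cite{KSS} obtained the exact value for large $n$, and Jenssen and Skokan~\cite{JS} extended it to any fixed number of colours. For even $\ell\ge n\ge m$ tending to infinity in fixed proportions, Figaj and \L uczak~\cite{FL1} showed that $R(C_n,C_m,C_\ell)=\half n+\half m+\ell+o(\ell)$. Benevides and Skokan~\cite{BS} proved that $R(C_n,C_n,C_n)=2n$ for large even $n$.

For mixed parities, Figaj and \L uczak~\cite{FL2} found the asymptotics and Ferguson~\cite{F1,F2,F3} the exact values. In Ferguson's theorems the lengths are $\alpha_1t$, $\alpha_2t$ and $\alpha_3t$, rounded to the required parities, and $t$ must exceed a threshold depending on $\alpha_1,\alpha_2,\alpha_3>0$. Thus neither his results nor those for two fixed cycles cover $R(C_n,C_n,C_3)$, or three lengths of different orders of magnitude. Our first result extends the main theorem of~\cite{F1} to the whole range, with finitely many exceptions.

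\begin{thA}
There is an absolute constant $N_0$ such that, for all even $n\ge m\ge4$ and all odd $\ell\ge3$ with $\max\{n,\ell\}\ge N_0$,
\[R(C_n,C_m,C_\ell)=\max\{2n+m-3,\ \half n+\half m+\ell-2\}.\]
\end{thA}

Our second result removes the assumption that $\ell$ is odd. Three long even cycles of unequal lengths form the case which Ferguson~\cite{F3} records as remaining open.

\begin{thB}
There is an absolute constant $N_0$ such that, for all even $\ell\ge n\ge m\ge4$ with $\ell\ge N_0$,
\[R(C_n,C_m,C_\ell)=\max\{\half n+\half m+\ell-2,\ \half\ell+\half n+m+\theta\},\]
where $\theta=1$ if $n>m$ and $\theta=0$ if $n=m$.
\end{thB}

The second term exceeds the first by two when $(\ell-m,n-m)$ is $(0,0)$ or $(2,2)$, and by one when it is $(2,0)$, $(4,2)$ or $(4,4)$. In every other case the first term is the answer. The case $(0,0)$ is the theorem of~\cite{BS}, which we do not use.

Both formulas have exceptions, since $R(C_4,C_4,C_3)=12$ and $R(C_4,C_4,C_4)=11$ (see~\cite{Ra}). We do not determine the finite set of exceptions, and we give no explicit value for $N_0$.

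\section{Lower bounds}\label{s:low}

The first two colourings are well known (see~\cite{F1}). Take a red $K_{n-1}$ and add $\half m-1$ vertices, colouring all new edges blue. Join two copies of this graph by green edges. This colouring of $K_{2n+m-4}$ has no red $C_n$, no blue $C_m$ and no green odd cycle.

Next, take a green $K_{\ell-1}$. Add $\half n-1$ vertices with all new edges red, and then $\half m-1$ vertices with all new edges blue. Whatever the parity of $\ell$, this shows that $R(C_n,C_m,C_\ell)\ge\half n+\half m+\ell-2$.

It remains to treat the five exceptional families of Theorem~B. Write $\ell=2a$, $n=2b$ and $m=2c$. We need colourings on $a+b+2c+\theta-1$ vertices. Take sets $P_1,P_2,P_3,P_4$ of sizes $a-1$, $b-1$, $c-1$, $c-1$, and colour the edges between them according to the pattern
\begin{equation}\label{pattern}
\text{green: } 12,\ 34;\qquad \text{red: } 13,\ 24;\qquad \text{blue: } 14,\ 23.
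\end{equation}
Colour the edges inside $P_1,P_2,P_3$ red and those inside $P_4$ blue.

If $a=b=c$, then, as in~\cite{BS}, add one vertex for each colour and join it to all four sets in that colour. Join any two of the new vertices in the remaining colour. Every monochromatic cycle has at most $2c-1$ vertices.

In the other four families, $a>c$ and $a+c-2+\theta\le2b-1$. Add vertices $z_1,z_2,z_3$ and, if $\theta=1$, also $z_4$. Colour their edges as follows.
\[
\begin{array}{c|cccc|ccc}
 &P_1&P_2&P_3&P_4&z_1&z_2&z_3\\\hline
z_1&\text{green}&\text{red}&\text{blue}&\text{green}&&&\\
z_2&\text{green}&\text{red}&\text{green}&\text{blue}&\text{green}&&\\
z_3&\text{green}&\text{red}&\text{blue}&\text{blue}&\text{blue}&\text{blue}&\\
z_4&\text{red}&\text{red}&\text{red}&\text{green}&\text{red}&\text{green}&\text{blue}
\end{array}
\]
We check each colour, ignoring $z_4$ when it is absent.

A red cycle lies either in $P_1\cup P_3\cup\{z_4\}$, which has at most $2b-1$ vertices, or in $P_2\cup P_4\cup\{z_1,\dots,z_4\}$. In the latter set every red edge except $z_1z_4$ meets $P_2$. So red cycles have length at most $2b-1$.

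A blue cycle lies in $P_1\cup P_4\cup\{z_2,z_3\}$ or in $P_2\cup P_3\cup\{z_1,z_3\}$. All but one of the blue edges in these sets meet $P_4$ and $P_3$ respectively. So blue cycles have length at most $2c-1$.

The green graph is the union of two bipartite graphs which share only the vertices $z_1,z_2$. One has sides $P_1$ and $P_2\cup\{z_1,z_2,z_3\}$. The other has sides $P_3\cup\{z_1,z_4\}$ and $P_4\cup\{z_2\}$. Each has a side with fewer than $a$ vertices, so neither contains $C_{2a}$. A cycle using edges of both consists of an even $z_1z_2$-path in the first and an odd one in the second, so it is odd. This completes the proof of the lower bounds.

\section{Key steps in the proof}

For the upper bounds, we take a sequence of counterexamples and pass to a limit, allowing some of the lengths to be negligible compared with the number of vertices. The limit is a finite weighted coloured graph, called a profile. The absence of a cycle in one colour implies that the components of that colour have small fractional vertex covers. The only exception is that, for odd $\ell$, a large green component may instead be triangle-free. Since $\ell$ may be $3$, we cannot assume that such a component is bipartite.

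Our stability result, Theorem~C, shows that the profile has one of three structures. We state it in Section~\ref{s:stab} and prove it in Sections~\ref{s:I} and~\ref{s:II}, in each case by searching for a vertex to which the covers give little weight. In Sections~\ref{s:setup}--\ref{s:last} we return to the original colourings and count vertices exactly.

The use of regularity and matchings is due to \L uczak~\cite{Lu}, and fractional matchings are used in this way in, for instance,~\cite{DW}. Letzter~\cite{Le} showed how to replace almost-complete reduced graphs by complete ones. Finite weighted profiles, obtained by merging components and recording vertex covers, appear in the work of Ai and Yin~\cite{AY} on the bipartite problem, and a different kind of profile is used in~\cite{JS}. Our structures correspond to the extremal colourings in~\cite{BS,F1}, and Sections~\ref{s:first} and~\ref{s:second} follow the pattern of the end-games in~\cite{F1}.

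\section{Cycles, matchings and regularity}

A \emph{cover} of a graph is a function $f$ from its vertices to $\{0,1,2\}$ such that $f(u)+f(v)\ge2$ for every edge $uv$. Its \emph{total} is $\sum_vf(v)$. The least total of a cover equals the largest size of a multiset of edges meeting each vertex at most twice~\cite[Chapter~6]{LP}.

We use Szemer\'edi's Regularity Lemma and two standard facts. In both, $\epsilon$ is small in terms of $d,\delta>0$, the clusters have large size $M$, and the reduced graph consists of the $\epsilon$-regular pairs of density at least $d$.
\begin{itemize}
\item[(R1)] Given a closed walk of bounded length at least $3$ in the reduced graph and, for each position, a set of at least $M/4$ vertices in its cluster, there is a cycle following the walk with each vertex in its prescribed set (see~\cite{KS}).
\item[(R2)] In a pair of the reduced graph, any two vertices on opposite sides, each of degree at least $dM/2$, are joined by paths of every odd length from $3$ to $2(1-\delta)M$ (see~\cite{Lu,BS}).
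\end{itemize}

\begin{lemma}\label{l:cover}
For every $\delta>0$ and all $N$ large in terms of $\delta$, the following holds for every $t\ge3$. From any $C_t$-free graph on $N$ vertices we can delete at most $\delta N^2$ edges so that each component of the remaining graph either has a cover of total at most $t+\delta N$, or is triangle-free. For even $t$, the first alternative always holds.
\end{lemma}

\begin{proof}
Let $d=\delta/4$ and let $\epsilon$ be sufficiently small. Take an $\epsilon$-regular partition with a bounded number $K\ge1/\epsilon$ of clusters of even size $M$. Delete all edges outside the pairs of the reduced graph. Let $F$ be a component of the reduced graph, and let $h$ be the least total of a cover of $F$. If $hM\le t+\delta N$, this cover lifts to the vertices in the clusters of $F$. If $F$ is triangle-free, so is the remaining graph on these vertices. It therefore suffices to find $C_t$ when $hM>t+\delta N$ and either $t$ is even or $F$ has a triangle.

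Take a multiset of $h$ edges of $F$ meeting each cluster at most twice. Halve the clusters, and assign disjoint pairs of half-clusters to these $h$ edges. There is a closed walk in $F$, of length at most $T=T(K)$ and of the same parity as $t$, which traverses the $h$ edges at steps having no position in common.

If $t\le T+2K$, then (R1) gives $C_t$ from a walk on a single edge or triangle. Otherwise, use (R1) to embed the walk as a cycle $C$, with each of the $h$ chosen steps lying in its pair of half-clusters and having ends of typical degree in that pair. By (R2), applied with adjusted constants, each such edge can be replaced by a path in its pair of any odd length from $3$ to $(1-\delta/2)M$, avoiding the rest of $C$. This gives every length of the parity of $t$ from $|C|+2h$ to $hM-\delta N$, and so gives $C_t$.
\end{proof}

\section{Definitions and notation}

A \emph{profile} is a finite set $V$ with positive weights $w(v)$ summing to $1$, in which each pair $uv$, including each loop $uu$, has a non-empty set of colours. We write $w(S)$ for the weight of $S\subseteq V$. Two sets are joined \emph{exclusively} in colour $\gamma$ if $\gamma$ is the only colour on every pair between them. A set is exclusively $\gamma$ if it is so joined to itself. Isolated vertices count as components.

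Colour $\gamma$ has \emph{capacity} $\kappa$ if its graph, loops included, has a cover $f_\gamma$ with
\[\sum_{v\in L}w(v)f_\gamma(v)\le\kappa\quad\text{for every $\gamma$-component $L$}.\]
We fix such a cover, choosing it to equal $1$ on every component of weight at most $\kappa$, and call $f_\gamma(v)$ the $\gamma$-\emph{value} of $v$. Let $f_L$ equal $f_\gamma$ on $L$ and $0$ elsewhere. The \emph{hubs} of $L$ are the vertices with $f_L=2$. If $\kappa=0$, then no pair has colour $\gamma$ and all $\gamma$-values are $0$. We record three observations.
\begin{itemize}
\item[(O1)] The $\gamma$-neighbours of $u$ have weight at most $\kappa/2$ if $f_\gamma(u)=0$, and at most $\kappa$ if $f_\gamma(u)=1$.
\item[(O2)] Suppose that equality holds in (O1). If $f_\gamma(u)=0$, these neighbours are exactly the hubs of the component of $u$. Its other vertices then have value $0$, so all their $\gamma$-neighbours are among these hubs. If $f_\gamma(u)=1$, the neighbours form the whole component.
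\item[(O3)] If disjoint non-empty sets $S,T$ with $w(S)\ge w(T)$ are completely joined in colour $\gamma$, then $w(S\cup T)\le\kappa$ or $T$ consists of hubs. In either case $w(T)\le\kappa/2$.
\end{itemize}
For the last part of (O2), note that the component has no hub, and hence no vertex of value $0$. For (O3), a vertex of value $0$ in $S$ makes all of $T$ hubs. One in $T$ makes all of $S$ hubs, giving $w(S\cup T)\le 2w(S)\le\kappa$. If there is neither, then again $w(S\cup T)\le\kappa$.

A set $D\subseteq V$ is \emph{free} if no pair between $D$ and $V\setminus D$ is green, and there are no $u,v,v'\in D$, not necessarily distinct, with $uv$ and $uv'$ exclusively green and $vv'$ green.

When we consider a sequence of colourings of $K_N$ with $N\to\infty$, a set of vertices is \emph{almost complete} in colour $\gamma$ if each of its vertices is joined in that colour to all but $o(N)$ of the others. Almost-complete pairs of disjoint sets are defined similarly.

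\section{Stability result}\label{s:stab}

\begin{thC}
Let $\nu\ge\mu\ge0$ with $\nu>0$, and put $\lambda=1-\half(\nu+\mu)$. Consider a profile in which red has capacity $\nu$ and blue has capacity $\mu$.

If $\lambda\ge\nu$ and green has capacity $\lambda$, then, after possibly permuting colours of equal capacity, one of the following holds.
\begin{itemize}
\item[(i)] There are disjoint sets $X,Y$ and a set $Q\subseteq Y$ with $w(Y)=\lambda$ and $w(Q)>w(X)=\nu/2$. The set $Q$ is joined exclusively in green to $Y$ and exclusively in red to $X$. Moreover, either $w(Q)>\lambda/2$ or $Y$ is exclusively green.
\item[(ii)] We have $\lambda=\nu=\mu=\half$, and $V$ splits into four sets of weight $\frac14$, joined exclusively according to~\eqref{pattern}.
\end{itemize}
If instead $2\nu+\mu\le1$ and there is a free set of weight at least $\lambda$, then the following holds.
\begin{itemize}
\item[(iii)] We have $2\nu+\mu=1$, and $V$ splits into sets $A,A'$ of weight $\half$, containing sets $Q\subseteq A$ and $Q'\subseteq A'$ of weight $\nu$. The pairs $(Q,A')$ and $(Q',A)$ are joined exclusively in green. Each of $Q,Q'$ is exclusively red or, if $\mu=\nu$, possibly exclusively blue.
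\end{itemize}
\end{thC}

\section{Tools}

We use the following classical results. A graph on $t\ge3$ vertices is Hamiltonian if its minimum degree is at least $t/2$ (Dirac~\cite{Di}), or if its degrees $d_1\le\dots\le d_t$ satisfy $d_i>i$ for all $i<t/2$ (P\'osa; see~\cite{Ch}). If the minimum degree exceeds $t/2$, it has cycles of all lengths from $3$ to $t$ (Bondy~\cite{Bo}). A bipartite graph with sides of size $t\ge2$ and minimum degree greater than $t/2$ is Hamiltonian (Moon and Moser~\cite{MM}).

The next two lemmas concern a single colour in a sequence of colourings, with $\eta>0$ fixed and $N$ large.

\begin{lemma}\label{l:clique}
Let $Y$ be a set of at least $\eta N$ vertices spanning a graph of minimum degree at least $(\half+\eta)|Y|$. Suppose that there is no $C_t$, where $3\le t\le|Y|+o(N)$. Then at most $t-1$ vertices lie in $Y$ or have at least $\eta N$ neighbours in $Y$.
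\end{lemma}

\begin{proof}
Bondy's theorem gives $t>|Y|$. If the conclusion fails, add $t-|Y|=o(N)$ such vertices to $Y$. In the resulting graph the added vertices have degree at least $\eta N$ and the others have degree greater than $t/2$. P\'osa's condition gives $C_t$.
\end{proof}

\begin{lemma}\label{l:bip}
Let $k\ge\eta N$, and let $(Q,Q')$ be an almost-complete pair with $|Q|,|Q'|\ge k-o(N)$. Let $A\supseteq Q$ be a set of vertices outside $Q'$, each with at least $\eta N$ neighbours in $Q'$. Let $A'\supseteq Q'$ be a set of vertices outside $Q$, each with at least $\eta N$ neighbours in $Q$. Suppose that $|A|\ge k$ and $|A\cup A'|\ge2k$. If $|A'|\ge k$, or if $Q$ spans a matching with $\eta N$ edges, then there is a $C_{2k}$.
\end{lemma}

\begin{proof}
By sharing out $A\cap A'$, we may assume that $A,A'$ are disjoint, with $|A|\ge k+s$ and $|A'|\ge k-s$. Here $s=0$ in the first case and $0\le s=o(N)$ in the second. Choose $Z\subseteq A\setminus Q$ and $Z'\subseteq A'\setminus Q'$ of size $o(N)$ with $|Q\cup Z|\ge k+s$ and $|Q'\cup Z'|\ge k-s$.

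Take $2s$ disjoint edges in $Q$, and give each vertex of $Z\cup Z'$ two private neighbours in $Q'$ or $Q$ respectively. Using the almost-complete pair, link these pieces greedily into a path $P$ on $o(N)$ vertices with both ends in $Q$. Apart from the $2s$ chosen edges, $P$ alternates between $A$ and $A'$. So if $P$ has $j$ vertices in $A'$, then it has $j+2s+1$ in $A$.

Choose $k-s-j$ unused vertices of $Q'$ and $k-s-j-1$ unused vertices of $Q$. Add to the latter a vertex representing $P$, adjacent to the common neighbours of its ends. The resulting balanced bipartite graph is Hamiltonian by the Moon--Moser theorem. Expanding $P$ gives $C_{2k}$.
\end{proof}

We will also use the following greedy observation.
\begin{itemize}
\item[(G)] If $k\ge2$ vertices outside a set $Y$ are ordered cyclically, and consecutive ones have at least $k$ common neighbours in $Y$, then there is a $C_{2k}$.
\end{itemize}
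The last lemma deals with two short even cycles.

\begin{lemma}\label{l:short}
Let $p\ge q\ge2$, and let $X,Y$ be disjoint sets with $|X|=p+q-1$ and $y=|Y|\ge1000p$. If each vertex of $X$ is joined in red or blue to all but at most $y/1000$ vertices of $Y$, then there is a red $C_{2p}$ or a blue $C_{2q}$.
\end{lemma}

\begin{proof}
Suppose not. Call two vertices of $X$ \emph{linked} in a colour if they have at least $y/1000$ common neighbours of that colour in $Y$. By (G), no $q$ vertices are pairwise blue-linked, and no $p$ vertices can be ordered cyclically with consecutive ones red-linked.

Vertices with fewer than $0.498y$ red neighbours in $Y$ are pairwise blue-linked, so some $p$ vertices each have at least $0.498y$. By Dirac's theorem (or trivially, if $p=2$), one of these, $v$, is not red-linked to any member of a set $U$ of $\lfloor p/2\rfloor$ others. Let $W$ consist of the vertices of $Y$ which are not red neighbours of $v$. Each $u\in U$ has at least $0.497y$ red neighbours in $W$, and so $0.497y\le|W|\le0.502y$.

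Let $A$ be the set of vertices of $X$ with at least $0.2y$ red neighbours in $W$. The vertices of $X\setminus A$, which include $v$, are pairwise blue-linked, so $|A|\ge p$. Each vertex of $U$ is red-linked to every other vertex of $A$. If $p$ is even, or if $A\setminus U$ contains a red-linked pair, then alternating between $U$ and $A\setminus U$ gives a forbidden cyclic order. But among any three vertices of $A$, two are red-linked. Hence $p=3$, $A\setminus U=\{x,x'\}$ with $x,x'$ not red-linked, and $|X\setminus A|=q-1\le2$.

Write $X\setminus A=\{v,v'\}$, where $v'=v$ if $q=2$. The vertex $v'$ has at least $0.29y$ blue neighbours in $W$, and all but $0.003y$ of these are blue neighbours of $x$ or $x'$. So, say, $x$ and $v'$ have at least $0.14y$ common blue neighbours in $W$. As $v$ is joined in blue to all but $0.001y$ vertices of $W$, the $q$ vertices of $\{x,v,v'\}$ are pairwise blue-linked, a contradiction.
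\end{proof}

\section{Proof of the stability result -- Part I}\label{s:I}

Suppose that green has capacity $\lambda\ge\nu$. In this section a vertex is \emph{light} if its three values sum to at most $1$. Note that $\lambda+\nu+\mu<2\lambda+\nu+\mu=2$.

\subsection*{Part I.A: There is no light vertex.}

\begin{claim}\label{c:three}
There are no components $L_1,L_2,L_3$ of three different colours such that every vertex lies in at least two of them or is a hub of one of them.
\end{claim}

\begin{proof}
Suppose that there are. The function $f_{L_1}+f_{L_2}+f_{L_3}$ has weighted sum less than $2$, so it is at most $1$ at some vertex $x$. Since $x$ is not light, it lies in exactly two of the components. Say $x\in L_1\cap L_2$, with $f_{L_1}(x)\le1$ and $f_{L_2}(x)=0$. Let $L_3'$ be the component of $x$ in the third colour. It is disjoint from $L_3$, so each of its vertices is a hub of $L_1$ or $L_2$, or lies in both. Hence $F=f_{L_1}+f_{L_2}+f_{L_3'}\ge2$ on $L_3'$.

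Every vertex outside $L_3'$ is joined to $x$ within $L_1$ or $L_2$. If $f_{L_1}(x)=0$, it is therefore a hub, so $F\ge2$ everywhere, which is impossible. If $f_{L_1}(x)=1$, then $F+f_{L_1}\ge2$ everywhere, with strict inequality at $x$. But the weighted sum of $F+f_{L_1}$ is at most $2\lambda+\nu+\mu=2$.
\end{proof}

No component $L$ is spanning. Indeed, as $\lambda<1$, such a component would contain a vertex $x$ of value $0$. Every vertex would then be a hub of $L$ or lie in one of the other two components of $x$, contrary to the claim.

We next use a familiar argument on three-colourings (compare~\cite{DM}). Label each vertex by the triple of its components, so that any two labels agree in some coordinate. By the claim, some two labels agree in exactly one coordinate. Call them $000$ and $011$. Some label has a different first coordinate, and by symmetry we may call it $101$. Any label which agrees somewhere with each of these three either agrees with $001$ in at least two coordinates or equals $110$. By the claim, $110$ occurs, and then these four are the only labels. Thus $V$ splits into four sets joined exclusively according to~\eqref{pattern}, and every component is a union of two of them.

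Let $P$ be the heaviest set, let $P_\gamma$ be the set joined to it in colour $\gamma$, and let $\kappa_\gamma$ be the capacity of $\gamma$. Call $\gamma$ \emph{small} if $w(P\cup P_\gamma)\le\kappa_\gamma$. By (O3), $w(P_\gamma)\le\kappa_\gamma/2$, and $P_\gamma$ consists of hubs unless $\gamma$ is small. By the claim, some colour is small. For any small $\gamma$,
\[1=w(V)\le\kappa_\gamma+\half\sum_{\gamma'\ne\gamma}\kappa_{\gamma'}\le1.\]
Hence $w(P\cup P_\gamma)=\kappa_\gamma=\lambda$, and $w(P_{\gamma'})=\kappa_{\gamma'}/2$ for both $\gamma'\ne\gamma$.

If $\gamma$ were the only small colour, the hubs in the other two colours would use up the whole capacity. The vertices of $P$ would then have values $1,0,0$ and be light. So two colours $\gamma,\gamma'$ are small, and $P$, $P_\gamma$, $P_{\gamma'}$ all have weight $\lambda/2$. Applying (O3) to $P_\gamma$ and $P_{\gamma'}$ shows that the third capacity is also $\lambda$. Thus (ii) holds.

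\subsection*{Part I.B: There is a light vertex $u$.}

By (O1), the three neighbourhoods of $u$ have total weight at most $\lambda+\half(\nu+\mu)=1$. They cover $V$, so equality holds, they are disjoint, and $u$ has value $1$ in a colour of capacity $\lambda$. We may take this colour to be green. Let $Y,X,X'$ be the green, red and blue neighbourhoods, of weights $\lambda,\nu/2,\mu/2$. By (O2), $Y$ is a green component, and $X$ and $X'$ are the sets of hubs of the red and blue components of $u$.

Let $Q$ be the part of $Y$ in the red component of $u$, and let $Q'=Y\setminus Q$. A vertex of $Q$ has red neighbours only in $X$. It is therefore joined exclusively in blue to $X'$, and by (O2) it has no other blue neighbours. (If $\mu=0$, this is trivial.) So $Q$ is joined exclusively in green to $Y$ and exclusively in red to $X$. If $w(Q)>\lambda/2$, then (i) holds.

Assume that $w(Q')\ge\lambda/2$. The set $Q'$ is joined exclusively in blue to $X$, so (O3) gives $\mu=\nu$. By (O2), $Q'$ avoids the blue component of $u$, and so it is joined exclusively in red to $X'$.

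If $w(Q')>\nu/2$, then (O3) shows that $X$ consists of blue hubs and $X'$ of red hubs. These use up the capacities of the components containing $Q'$, so $Q'$ has red and blue values $0$. Then $Y$ is exclusively green, and (i) holds with $Q',X'$ in place of $Q,X$.

Otherwise $\lambda=\nu=\mu$, and $Q,Q',X,X'$ all have weight $\frac14$. The sets $X$ and $X'$ lie in different red components and different blue components, so they are joined exclusively in green. Thus (ii) holds.

\section{Proof of the stability result -- Part II}\label{s:II}

Suppose that $2\nu+\mu\le1$ and that $D$ is free, with $w(D)\ge\lambda\ge\half(3\nu+\mu)$. In this section, components are red or blue, two vertices are \emph{adjacent} if their pair is red or blue, and $N(u)$ is the set of vertices adjacent to $u$. A vertex is \emph{light} if its red and blue values sum to at most $1$. By (O1),
\begin{equation}\label{e:light}
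w(N(u))\le\nu+\half\mu\le\half\qquad\text{for every light }u.
\end{equation}
A vertex outside $D$ is adjacent to all of $D$, so every light vertex lies in $D$.

\begin{claim}
There is a light vertex.
\end{claim}

\begin{proof}
Suppose not. Consider three vertices in distinct red components and distinct blue components. They are joined exclusively in green, so, as $D$ is free, they all lie outside $D$. But a vertex of $D$ cannot share a component with each of the three. So no such triple exists. Apply K\H onig's theorem to the bipartite multigraph whose vertices are the components and whose edges are the elements of $V$. It gives two components $L_1,L_2$ with union $V$.

Let $Z$ be the set on which $f_{L_1}+f_{L_2}=0$. Each $u\in Z$ has value $0$ in one colour, so it is a hub of its component $L(u)$ in the other colour, and $L(u)\ne L_1,L_2$. Both colours occur among $L_1,L_2,L(u)$, so their capacities sum to at most $2\nu+\mu$. A vertex adjacent to $u$ is either a hub of $L_1$ or $L_2$, or lies in $L(u)$ as well as in one of $L_1,L_2$. Since no vertex is light,
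\begin{equation}\label{e:two}
f_{L_1}+f_{L_2}+f_{L(u)}\ge2\quad\text{on }N(u).
\end{equation}
If some $u\in Z$ lay outside $D$, this would give $2w(D)\le2\nu+\mu$, which is false. So $Z\subseteq D$.

Suppose that $u,u'\in Z$ are not adjacent. Since $D$ is free, $V=N(u)\cup N(u')$. Then~\eqref{e:two} gives $2\le(2\nu+\mu)+\nu<2$, a contradiction. So any $u,u'\in Z$ are adjacent. As $u'$ is not a hub of $L_1$ or $L_2$, it lies in $L(u)$, and hence $L(u')=L(u)$.

If $Z\ne\emptyset$, it therefore consists of hubs of one component, of capacity $\kappa>0$, say. Then $w(Z)\le\kappa/2$ and $w(V\setminus Z)\le2\nu+\mu-\kappa$, so $w(V)<1$, a contradiction. If $Z=\emptyset$, then $1\le2\nu$, so $\mu=0$. All red values are then $2$, which gives $w(V)\le\nu<1$.
\end{proof}

Let $u$ be light, and put $A=N(u)$ and $A'=V\setminus A$. Then $w(A')\ge\half$ and $A'\subseteq D$. Since $D$ is free, $A'$ contains no green pair. Any two vertices of $A'$ thus share a component, and it follows that $A'$ lies in a single component $L$.

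Suppose that $A'$ has no light vertex. If $f_L(x)=0$ for some $x\in A'$, let $L'$ be the other component of $x$. Every vertex of $A'$ is a hub of $L$ or lies in $L\cap L'$, so $2w(A')\le\nu+\mu<1$, a contradiction. So $f_L\ge1$ on $A'$, and $\half\le w(A')\le\nu$. This forces $\mu=0$. Then all red values on $A'$ are $2$, and $w(A')\le\nu/2<\half$, again a contradiction.

So there is a light $u'\in A'$. Since $A'\subseteq N(u')$, equality holds throughout~\eqref{e:light} for both $u$ and $u'$. In particular $2\nu+\mu=1$ and $A'=N(u')$. As $A=V\setminus N(u')$, the set $A$ contains no green pair either.

By equality, $u$ has value $1$ in a colour of capacity $\nu$, which we call the first colour, and value $0$ in the second. By (O2), $A$ is the disjoint union of the first-colour component $Q$ of $u$, of weight $\nu$, and the set $X$ of hubs of its second-colour component, of weight $\mu/2$. Each vertex of $Q$ is adjacent to all of $X$, necessarily in the second colour. By (O2) it has no other neighbours in that colour. Hence $Q$ is exclusively of the first colour and is joined exclusively in green to $A'$. The same argument for $u'$ gives $Q'$. This proves (iii), and with it Theorem~C.\qed

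\section{Proof of the main results -- Setup}\label{s:setup}

Suppose that the upper bound in Theorem~A or Theorem~B fails for infinitely many triples. We obtain a sequence of colourings of $K_N$ with no red $C_n$, blue $C_m$ or green $C_\ell$, where $N\to\infty$ is the value claimed in that theorem. We pass to subsequences freely. In particular, we assume that $n/N\to\nu$, that $m/N\to\mu$ and that $\ell/N$ converges. Put $\lambda=1-\half(\nu+\mu)$. In both theorems,
\begin{equation}\label{e:N}
N\ge\half n+\half m+\ell-2,
\end{equation}
so $\ell\le(\lambda+o(1))N$. If $\ell$ is even, then $\ell/N\to\lambda\ge\nu$. If $\ell$ is odd, then $N\ge2n+m-3$, so $2\nu+\mu\le1$ and $\lambda\ge\half(3\nu+\mu)$.

Apply Lemma~\ref{l:cover} to each colour, with $\delta\to0$ sufficiently slowly. Every edge has an end of positive value in any cover. So red has $o(N^2)$ edges if $\nu=0$, and blue has $o(N^2)$ edges if $\mu=0$.

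Suppose first that $\nu=0$. Some set $Y$ of $N-o(N)$ vertices is then almost complete in green. By Lemma~\ref{l:clique} and~\eqref{e:N}, at least $\half n+\half m-1$ vertices outside $Y$ have fewer than $N/2000$ green neighbours in $Y$. Lemma~\ref{l:short} gives a red $C_n$ or a blue $C_m$. So we may assume that $\nu>0$.

After the deletions in Lemma~\ref{l:cover}, red and blue components have covers of total at most $(\nu+o(1))N$ and $(\mu+o(1))N$ respectively. For green there are two possibilities:
\begin{itemize}
\item[(a)] every component has a cover of total at most $\max\{\ell,\lambda N\}+\delta N=(\lambda+o(1))N$;
\item[(b)] some component $D$ has no such cover.
\end{itemize}
In case (b), $\ell$ is odd and $D$ is triangle-free. Also $|D|>\lambda N$, since the constant function $1$ is a cover.

For each colour whose components have covers of total at most $(\kappa+o(1))N$, with $\kappa\in\{\nu,\mu,\lambda\}$ as above and $\kappa>0$, fix these covers and group the components as follows. As long as two groups each have total at most $\kappa N/2$, merge them. All values together sum to at most $2N$, so we finish with at most $4/\kappa+1$ groups, each of total at most $(\kappa+o(1))N$.

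The \emph{type} of a vertex records its group and its value in each such colour and, in case (b), whether it lies in $D$. There are boundedly many types. We may assume that their sizes divided by $N$ converge, as do the numbers of edges of each colour within and between them, divided by $N^2$. Define a profile on the types of positive limiting size, with these sizes as weights. Give a pair of types colour $\gamma$ if the corresponding limit for $\gamma$ is positive.

Only $o(N^2)$ edges were deleted. So two types whose pair has colour $\gamma$ lie in the same $\gamma$-group and have values summing to at least $2$, whenever groups were defined for $\gamma$. Hence red and blue have capacities $\nu$ and $\mu$, and in case (a) green has capacity $\lambda$. In case (b), only $o(N^2)$ green edges leave $D$, and $D$ spans $o(N^3)$ green triangles. The types in $D$ therefore form a free set of weight at least $\lambda$.

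Theorem~C now applies. We use the same letter for a set of types and for the corresponding set of vertices. After removing $o(N)$ vertices from these sets, we may assume that every set or pair which is exclusively of one colour in the profile is almost complete in that colour in $K_N$. The removed vertices remain in $K_N$ and are included in all the counts below. From now on, $\eta>0$ is a constant which is small in terms of the profile.

\section{Proof of the main results -- Part I -- Case (i)}\label{s:first}

Let $n',m',\ell'$ be the lengths forbidden in red, blue and green after the permutation in Theorem~C. If $\ell$ is odd, then $\lambda>\nu$, so $\ell'=\ell$. If $\ell$ is even, then $\ell'\le\ell$. In both cases $n'$ and $m'$ are even, and $\half n'+\half m'+\ell'\le\half n+\half m+\ell$.

The green graph on $Y$ has minimum degree at least $(\half+\eta)|Y|$. By Lemma~\ref{l:clique}, at most $\ell'-1$ vertices lie in $Y$ or have at least $\eta N$ green neighbours in $Q$.

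The pair $(Q,X)$ is almost complete in red, with $|Q|\ge\half n'$ and $|X|=\half n'-o(N)$. By Lemma~\ref{l:bip}, at most $\half n'-1$ vertices outside $Y$ have at least $\eta N$ red neighbours in $Q$.

Every other vertex is joined in blue to all but $2\eta N$ vertices of $Q$. Since $w(Q)>\mu/2$, any two of them have at least $\half m'$ common blue neighbours in $Q$. By (G), there are at most $\half m'-1$ of them. Altogether $N\le\half n'+\half m'+\ell'-3$, contrary to~\eqref{e:N}.

\section{Proof of the main results -- Part II -- Case (iii)}\label{s:second}

Here $\ell$ is odd and $\lambda=\half(3\nu+\mu)$.

\begin{claim}
No vertex has at least $\eta N$ green neighbours in each of $Q$ and $Q'$.
\end{claim}

\begin{proof}
Suppose that $z$ does. Choose green neighbours $x\in Q$ and $x'\in Q'$ of $z$ with $xx'$ green. It suffices to find a green path from $x$ to $x'$ on $\ell-1$ vertices, avoiding $z$. If $\lim\ell/N<2\nu$, we build one greedily in the almost-complete pair $(Q,Q')$.

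Otherwise $\mu=\nu=\frac13$ and $\ell=(\frac23+o(1))N$, and each of $A\setminus Q$ and $A'\setminus Q'$ has $(\frac16+o(1))N$ vertices. Start from $x$ and alternate between $Q$ and $A'\setminus Q'$, using $\lfloor N/10\rfloor$ vertices of the latter. Do the same from $x'$ with $Q'$ and $A\setminus Q$. Then join the two paths by a path of the required length in $(Q,Q')$. Fewer than $N/4$ vertices of each of $Q,Q'$ are needed, so all of this can be done greedily.
\end{proof}

Let $U$ be the set of vertices with fewer than $\eta N$ green neighbours in $Q$. Let $t$ be the length forbidden in the colour of $Q$, and let $t'$ be the other even length. Then $t/N\to\nu$ and $t'/N\to\mu$. By Lemma~\ref{l:clique}, at most $t-1$ vertices lie in $Q$ or have at least $\eta N$ neighbours in $Q$ of its colour. The other vertices of $U$ are joined to all but $2\eta N$ vertices of $Q$ in the remaining colour. By (G), there are at most $\half t'-1$ of them. Hence
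\[|U|\le t+\half t'-2\le n+\half m-2.\]
The same bound holds for the set defined from $Q'$. By the claim, these two sets contain every vertex, so $N\le2n+m-4$, a contradiction.

Case (ii) requires $\lambda=\nu$, so it cannot occur for odd $\ell$. This completes the proof of Theorem~A.\qed

\section{Proof of the main results -- Part III -- Case (ii)}\label{s:last}

Now all three lengths are even. Write $\ell=2a$, $n=2b$ and $m=2c$, and let $k_\gamma$ be $a$, $b$ or $c$ according as $\gamma$ is green, red or blue. Each $k_\gamma$ is $(\frac14+o(1))N$, and
\begin{equation}\label{e:abc}
N\ge2a+b+c-2,\qquad N\ge a+b+2c+\theta.
\end{equation}
We have sets $Q_1,\dots,Q_4$, each of size $(\frac14+o(1))N$, whose pairs are almost complete according to~\eqref{pattern}. The two pairs of indices of colour $\gamma$ in~\eqref{pattern} are the $\gamma$-\emph{blocks}. For each $i$, fix a most frequent colour inside $Q_i$, and call it the \emph{majority colour} of $Q_i$. It contains a matching with $\eta N$ edges in $Q_i$.

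For each vertex $v$ outside the four sets and each $i$, fix one colour in which $v$ has at least $|Q_i|/3$ neighbours in $Q_i$. We say that $v$ \emph{sees} $i$ in that colour. We call $v$ a $\gamma$-\emph{bridge} if it sees an index from each $\gamma$-block in colour $\gamma$.

Suppose that $v$ is not a bridge of any colour. We can then choose one block of each colour containing all the indices that $v$ sees in that colour. These three blocks cover $\{1,2,3,4\}$, so they form a star, centred at $i$, say. Thus $v$ sees every $j\ne i$ in the colour of $ij$, and we assign $v$ to $i$. Let $P_i$ consist of $Q_i$ and the vertices assigned to $i$. Put $p_i=|P_i|$, and let $\beta$ be the number of bridges, so that $N=p_1+\dots+p_4+\beta$.

For a $\gamma$-block $ij$, let $S_\gamma(i)$ consist of $P_j$ and the bridges, of any colour, which see $i$ in colour $\gamma$. Put $U_{ij}=S_\gamma(i)\cup S_\gamma(j)$. For each $i$, the set $P_i$ and the three sets $S_\gamma(i)$ partition the vertices. Lemma~\ref{l:bip} gives the following.
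\begin{itemize}
\item[(F1)] If $|S_\gamma(i)|\ge k_\gamma$ and $|S_\gamma(j)|\ge k_\gamma$, then $|U_{ij}|<2k_\gamma$. In particular, if $p_i\ge k_\gamma$, then $|S_\gamma(i)|<k_\gamma$.
\item[(F2)] If $\gamma$ is the majority colour of $Q_i$ and $|S_\gamma(j)|\ge k_\gamma$, then $|U_{ij}|<2k_\gamma$.
\end{itemize}

\begin{claim}\label{c:bridge}
There are at most two $\gamma$-bridges. If there are two, in which case we call $\gamma$ \emph{double}, then:
\begin{itemize}
\item[(a)] $\gamma$ is not the majority colour of any $Q_i$;
\item[(b)] no bridge sees both indices of a $\gamma$-block in colour $\gamma$;
\item[(c)] $p_i\le k_\gamma-2$ for some $i$.
\end{itemize}
\end{claim}

\begin{proof}
For each $\gamma$-bridge, choose one index in each $\gamma$-block which it sees in colour $\gamma$. Two such bridges can be joined into a cycle by a path in each block. The path in a block has even length if the two chosen indices there agree, and odd length otherwise. Subject to this, paths of any lengths $k_\gamma+O(1)$ can be built greedily, since they use only about half of each $Q_i$.

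As there is no $C_{2k_\gamma}$ of colour $\gamma$, the choices of any two $\gamma$-bridges agree in exactly one block. This is impossible for three bridges. An edge of colour $\gamma$ inside some $Q_i$ would let us change the parity of one path. So would a further bridge seeing both indices of a block in colour $\gamma$. If one of the two $\gamma$-bridges did so, we could change its choice instead. This proves (a) and (b).

Finally, let $ij$ be the block in which the two choices differ. If $p_i,p_j\ge k_\gamma-1$, then adding one bridge to each side contradicts (F1). This proves (c).
\end{proof}

We now bound the $p_i$. If $p_i\ge a$, apply (F2) to the majority colour $\gamma$ of $Q_i$ and (F1) to the other two colours. This gives $N\le k_\gamma+a+b+c-3$, contrary to~\eqref{e:abc}. So every $p_i$ is at most $a-1$. Similarly, (F1) for red and blue, together with~\eqref{e:abc}, shows that
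\begin{equation}\label{e:big}
p_i\ge b\quad\Longrightarrow\quad p_i+|S_{\rm green}(i)|\ge2a.
\end{equation}
Suppose that $p_i,p_j\ge b$ with $i\ne j$. By (F1), $ij$ must be a green block. Then~\eqref{e:big} gives $|S_{\rm green}(i)|,|S_{\rm green}(j)|>a$ and $|U_{ij}|\ge2a$, contrary to (F1). So at most one $p_i$ is at least $b$. Also, by (F1), each blue block contains an index with $p_i<c$. Hence, in decreasing order, the four numbers $p_i$ are at most
\begin{equation}\label{e:sizes}
a-1,\quad b-1,\quad c-1,\quad c-1.
\end{equation}
By~\eqref{e:abc}, $\beta\ge4+\theta$. By Claim~\ref{c:bridge}(a), some colour is not double, so $\beta\le5$.

\subsection*{Part III.A: $\beta=5$.}

Exactly two colours are double, the third colour $\gamma$ has one bridge, and each bridge is a bridge of only one colour. By Claim~\ref{c:bridge}(a), $\gamma$ is the majority colour of every $Q_i$. So (F2) gives $|U_{ij}|<2k_\gamma$ for both $\gamma$-blocks $ij$.

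By Claim~\ref{c:bridge}(b), a bridge of one double colour sees exactly two indices in that colour. It sees at most one index in the other double colour, by (b) again and because it is not a bridge of that colour. So it sees some index in colour $\gamma$. The two sets $U_{ij}$ therefore contain every vertex, and $4c\le N\le4k_\gamma-2$. Hence $k_\gamma>c$, and blue is double.

By Claim~\ref{c:bridge}(c) and~\eqref{e:sizes}, we have $\sum p_i\le a+b+2c-5$. Comparing with~\eqref{e:abc}, we find that $\theta=0$ and that equality holds, so $p_i=a-1$ for some $i$. As $b=c<k_\gamma$, the colour $\gamma$ is green and $p_i\ge b$. Now~\eqref{e:big} contradicts the bound $|U_{ij}|<2a$.

\subsection*{Part III.B: $\beta=4$.}

Here $\theta=0$, so $b=c$, and the four numbers $p_i$ equal the bounds in~\eqref{e:sizes}. By Claim~\ref{c:bridge}(c), neither red nor blue is double. So green is double, and there are a red bridge and a blue bridge. Applying (c) to green gives $a>c$.

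Take $i$ with $p_i=a-1\ge c$. The majority colour $\gamma$ of $Q_i$ is red or blue. If $ij$ is the $\gamma$-block containing $i$, then $U_{ij}$ contains $P_i$, $P_j$ and the $\gamma$-bridge. Thus $|U_{ij}|\ge2c=2k_\gamma$, contrary to (F2).

This contradiction completes the proof of Theorem~B.\qed

\end{document}
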